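\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{On the exact growth of a family of Schreier graphs associated with a self-similar group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\Gamma}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
The orbital Schreier graphs $X_\omega$, $\omega\in\{0,1\}^\infty$, of the long-range group are known to have intermediate growth. We show that each of them has the growth of the function $r^{\frac12\log_2r-\log_2\log_2r}$. We find the volume of every ball, first up to an absolute constant factor and then asymptotically, uniformly in $\omega$. We identify the asymptotically smallest and largest balls, and give an integral test for the growth of almost every graph. Finally, we describe the oscillations of the growth function of $X_{0^\infty}$.
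\end{abstract}

\section{Introduction}

In \cite{BH}, I.~Benjamini and C.~Hoffman studied the graph obtained from the line $\Z$ by joining, for each $k\geq1$, the consecutive odd multiples of $2^{k-1}$. They computed the distances from $0$ to the powers of $2$, and used them to estimate the volume of the ball of radius $r$ around $0$ within a factor $16r^2$. In particular, this volume is $r^{(1/2+o(1))\log r}$ (all logarithms are to the base $2$). The same graph was considered by S.~Boettcher, B.~Gon\c{c}alves and H.~Guclu \cite{BGG} as a model of a small-world network.

In \cite{BCDN}, I.~Bondarenko, T.~Ceccherini-Silberstein, A.~Donno and V.~Nekrashevych included this example, as $X_{0^\infty}$, in an uncountable family of graphs $X_\omega$, $\omega\in\{0,1\}^\infty$. These are the orbital Schreier graphs of the \emph{long-range group}, which is generated by the transformations
\[
a(0\omega)=1\omega,\qquad a(1\omega)=0a(\omega),\qquad b(0\omega)=0b(\omega),\qquad b(1\omega)=1a(\omega).
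\]
They proved that every $X_\omega$ has intermediate growth; their estimates for the balls $B(\omega,r)$ give
\[
r^{(1/2-o(1))\log r}\leq|B(\omega,r)|\leq r^{(1+o(1))\log r}.
\]
Bondarenko \cite{Bon} extended the upper bound, with an unspecified constant in the exponent, to all automata of linear activity, and proved its analogue for polynomial activity. To our knowledge, the gap between the constants $1/2$ and $1$ has remained open for general $\omega$ (see also \cite{MS}), and the order of magnitude of $|B(\omega,r)|$ was not known for any $\omega$.

In the present paper we determine these volumes. For real $t$, put
\begin{equation}\label{eq_K}
K(t)=\min_{n\geq0}\left\{\binom n2+1+\frac{t-1}{2^{n-1}}\right\},\qquad F(t)=2^{K(t)},
\end{equation}
where $n$ runs over the integers. We write $f\ll g$ if $f\leq Cg$ for an absolute constant $C$, and $f\asymp g$ if $f\ll g\ll f$. As usual, $f$ and $g$ have the same \emph{growth} if $f(r)\leq g(Cr)$ and $g(r)\leq f(Cr)$ for some $C$ and all large $r$. Our results are the following:
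\begin{itemize}
\item every $X_\omega$ has the growth of $r^{\frac12\log r-\log\log r}$ (Corollary \ref{cor_type});
\item the function $\gamma(r)=|B(0^\infty,r)|$ satisfies $\gamma(r)\asymp F(r)$ (Theorem \ref{thm_zero});
\item for all $\omega$ and $r$, the volume $|B(\omega,r)|$ is given in terms of the letters of $\omega$ up to an absolute constant factor (Theorem \ref{thm_order}), and also up to a factor $1+o(1)$ which is uniform in $\omega$ (Theorem \ref{thm_asympt});
\item $F(r)\ll|B(\omega,r)|\ll F(r)\,r/\log r$, and both bounds are optimal; more precisely (Theorem \ref{thm_extremes}),
\[
\min_\omega|B(\omega,r)|=(1+o(1))\gamma(r),\qquad \max_\omega|B(\omega,r)|=(2+o(1))\sum_{s=0}^r\gamma(s);
\]
\item the ratio $|B(\omega,r)|/F(r)$ is bounded in $r$ if and only if the finite runs of equal letters in $\omega$ have bounded length (Theorem \ref{thm_runs});
\item for almost every $\omega$, this ratio is $o(\psi(r))$ if and only if $\sum_r\frac{\log r}{r\psi(r)^2}<\infty$, where $\psi\geq1$ is a given nondecreasing function (Theorem \ref{thm_test});
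\item the ratio $\gamma(r)/F(r)$ has no limit; up to $o(1)$, it is a continuous function of the signed distance from $K(r)$ to the nearest triangular number (Theorem \ref{thm_profile}).
\end{itemize}

The first result shows that the lower bound $r^{\frac12\log r}$ in \cite{BCDN,MS}, and the description of the growth of $X_{0^\infty}$ as $r^{\log_4r}$ in \cite{Bon}, hold only up to a factor $1+o(1)$ in the exponent: the growth is strictly smaller. For the single graph $X_{0^\infty}$, this can also be extracted from the estimates in \cite{BH}.

We take from \cite{BH} the idea of cutting a geodesic at its longest edges, the use of reflections, and the values of the distances from $0$ to the powers of $2$. We reprove these facts in Section \ref{sec_dist}, in a form that applies to any two vertices.

\section{Definition of the graphs $X_\omega$ and the distance problem}\label{sec_dist}

We regard a sequence $\omega=x_1x_2\ldots$ as the dyadic integer $\sum_ix_i2^{i-1}\in\Z_2$, and denote by $\mu$ the Haar probability measure on $\Z_2$. For $k\geq1$, let $L_k=2^{k-1}+2^k\Z_2$. Let $\gr$ be the graph on $\Z_2$ whose edges of \emph{level} $0$ are the pairs $\{\eta,\eta+1\}$, and whose edges of level $k\geq1$ are the pairs $\{\eta,\eta+2^k\}$ with $\eta\in L_k$. The map $z\mapsto\omega+z$ identifies the graph $X_\omega$ of \cite{BCDN} with the component $\omega+\Z$ of $\gr$, apart from a loop at $0$ which plays no role here. Each component is ordered like $\Z$, so we can speak of intervals and midpoints in it. We denote by $d$ the graph distance and by $B(\omega,r)$ the closed ball. For $z\in\Z$ and $k\geq1$, put
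\[
\ell(z)=d(0,z)=\ell(-z),\qquad a_k^\omega=\sum_{i=1}^kx_i2^{i-1}-2^{k-1},\qquad m_k(\omega)=|a_k^\omega|.
\]
Thus $\omega-a_k^\omega\in L_k$, and $m_k(\omega)$ is the least $|z|$ such that $\omega-z\in L_k$.

\begin{lemma}\label{lemma_fold}
Let $k\geq1$, let $\Lambda$ be $L_k$ or $2^k\Z_2$, and put $\pi(\omega)=\min\{|z|:z\in\Z,\ \omega-z\in\Lambda\}$. Then $\pi$ maps each edge to an edge of the same level or to a point. It maps to a point every edge of level at least $k$ and every edge with midpoint in $2^{k-1}\Z_2$.
\end{lemma}
\begin{proof}
The function $\pi$ has period $2^k$ and is symmetric about each point of $2^{k-1}\Z_2$, which gives the last assertion. The points of $2^{k-1}\Z_2$ cut every component into intervals. On each interval $\pi(\omega)=\pm(\omega-p)$ with $p\in2^{k-1}\Z_2$, and such maps preserve the edges of each level $j<k$. If an edge of level $j<k$ is not contained in one interval, then $j\geq1$ and some point of $2^{k-1}\Z_2$ lies strictly between its ends. This point is the midpoint, since no other point of $2^{j-1}\Z_2$ lies strictly between them.
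\end{proof}

Taking $\Lambda=2^k\Z_2$, we see that every $z\in[0,2^{k-1}]$ is joined to $0$ by a geodesic whose edges have levels less than $k$. Reflecting and translating this geodesic, we get
\begin{equation}\label{eq_translate}
d(c,c+z)\leq\ell(z)\qquad\mbox{for } c\in L_k,\ |z|\leq2^{k-1}.
\end{equation}
Together with the case $\Lambda=L_k$ of the lemma, this shows that
\[
\rho_k(\omega):=d(\omega,L_k)=\ell(m_k(\omega)).
\]
The function $\rho_k$ is even and depends only on $\omega\bmod2^k$. It is convenient to put $\rho_0=1/2$. We also put $D_k=\rho_k(0)$, so that $D_k=\ell(2^{k-1})$ for $k\geq1$. For distinct vertices $\omega,\eta$ of one component, let $\nu_k(\omega,\eta)$ be the number of points of $2^k\Z_2$ strictly between them. Note that
\begin{equation}\label{eq_nu}
2^{-k}|\omega-\eta|-1\leq\nu_k(\omega,\eta)<2^{-k}|\omega-\eta|+1.
\end{equation}

\begin{prop}\label{prop_dist}
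For distinct vertices $\omega,\eta$ of one component,
\[
d(\omega,\eta)=\min_{k\geq0}\{\rho_k(\omega)+\rho_k(\eta)+\nu_k(\omega,\eta)\}.
\]
The minimum is attained when $k$ is the highest level of an edge on any given geodesic.
\end{prop}
\begin{proof}
Suppose that $\omega<\eta$. The term with $k=0$ equals $\eta-\omega$. For $k\geq1$, choose $c,c'\in L_k$ with $\omega-c\in[-2^{k-1},2^{k-1})$ and $\eta-c'\in(-2^{k-1},2^{k-1}]$. Then $c'-c=2^k\nu_k(\omega,\eta)$. By \eqref{eq_translate}, every term is therefore an upper bound for $d(\omega,\eta)$.

Now take a geodesic of highest level $k$. If $k=0$, its length is $\eta-\omega$. Let $k\geq1$. No interior vertex $p$ of the geodesic belongs to $2^k\Z_2$, for its neighbours on the geodesic would be $p-1$ and $p+1$, which are adjacent. Hence each of the points counted by $\nu_k(\omega,\eta)$ is jumped over by an edge of the geodesic, and it is the midpoint of that edge. By Lemma \ref{lemma_fold}, the map $m_k$ collapses these edges and turns the geodesic into a path from $m_k(\omega)$ to $m_k(\eta)$. This path passes through $0$, because the geodesic meets $L_k$. Thus $d(\omega,\eta)-\nu_k(\omega,\eta)\geq\rho_k(\omega)+\rho_k(\eta)$.
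\end{proof}

Apply the proposition to the vertices $0$ and $m_k(\omega)\equiv\pm\omega\pmod{2^{k-1}}$. We obtain a recursion which computes $\rho_k(\omega)$ from the first $k$ letters of $\omega$: if $m_k(\omega)=0$ then $\rho_k(\omega)=0$, and otherwise
\begin{equation}\label{eq_rec}
\rho_k(\omega)=\min_{0\leq j<k}\left\{\rho_j(\omega)+D_j+\lceil2^{-j}m_k(\omega)\rceil-1\right\}.
\end{equation}

The function $K$ in \eqref{eq_K} is a concave increasing bijection of $\mathbb R$. Its inverse is the convex function $D=\max_{n\geq0}\lambda_n$, where $\lambda_n(u)=1+2^{n-1}\bigl(u-\binom n2-1\bigr)$. Let $T_n=n(n+1)/2$. Then $D=\lambda_n$ on $[T_n,T_{n+1}]$, and $D(u)=(u+1)/2$ for $u\leq1$. With the notation $\phi(u)=\max\{u,u/2\}$, we have
\begin{equation}\label{eq_D}
D(T_n+u)=1+2^{n-1}(n-1+\phi(u))\qquad\mbox{for } n\geq1,\ -n\leq u\leq n+1.
\end{equation}
The equality $D_k=D(k)$ in the next lemma is due to Benjamini and Hoffman \cite{BH}.

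\begin{lemma}\label{lemma_D}
For all integers $k\geq1$ and $j$, one has
\begin{equation}\label{eq_FS}
D(k)\leq2D(j)+2^{k-1-j}-1.
\end{equation}
Moreover, $\rho_k(\omega)\leq D_k=D(k)$ for all $k\geq0$ and all $\omega$.
\end{lemma}
\begin{proof}
Let $T_n\leq k<T_{n+1}$ and $i=k-j-n$. Since $i+1\leq2^i$ for every integer $i$,
\[
D(k)=\lambda_n(k)=2\lambda_{n-1}(j)-1+2^{n-1}(i+1)\leq2D(j)-1+2^{k-1-j}.
\]
Equality holds for $j=k-n\in[T_{n-1},T_n]$. So the numbers $D(k)$ satisfy the recursion \eqref{eq_rec} for $\omega=0$, with the same initial value $1/2$. The inequality $\rho_k(\omega)\leq D_k$ follows from \eqref{eq_rec} by induction.
\end{proof}

In particular, $\ell(z)\leq D_k$ for $k\geq1$ and $|z|\leq2^{k-1}$. Since $\rho_j=D_j$ on $L_k$ for $j<k$, we also have
\begin{equation}\label{eq_two}
\rho_j(\omega)+\rho_k(\omega)\geq D_j\qquad\mbox{for }1\leq j<k.
\end{equation}

\section{Growth of the graph $X_{0^\infty}$}

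Let $\Delta(t)$ be the right derivative of $D$ at the point $K(t)$. It is nondecreasing, and by concavity
\begin{equation}\label{eq_tangent}
K(s)\leq K(t)+(s-t)/\Delta(t)\qquad\mbox{for all real }s,t.
\end{equation}
For real $t$, put $\gamma(t)=|B(0,t)|$, which is $0$ if $t<0$. For integers $t\geq0$, put
\[
H(t)=\sum_{s=0}^tF(s),\qquad S(t)=\sum_{s=0}^t\gamma(s).
\]
Unless stated otherwise, $r\geq2$ is an integer.

\begin{lemma}\label{lemma_F}
One has $K(r)=\frac12\log^2r-\log r\log\log r+O(\log r)$, and
\[
\Delta(r)\asymp\Delta(r/2)\asymp\frac r{\log r},\qquad F(r)\asymp\Delta(r)F(r/2),\qquad H(t)\asymp\Delta(t)F(t).
\]
Moreover, $F(2r/3)\leq r^{-c}F(r)$ for an absolute constant $c>0$.
\end{lemma}
\begin{proof}
If $t\geq1$ and $T_n\leq K(t)<T_{n+1}$, then $\Delta(t)=2^{n-1}$ and $t\asymp n2^n$ by \eqref{eq_D}. This gives the estimates for $\Delta$. For $t=r$ it also gives $n=\log r-\log\log r+O(1)$, and hence the estimate for $K(r)=n^2/2+O(n)$.

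Next let $h=K(r/2)\in[T_n,T_{n+1})$. By \eqref{eq_D}, we have $D(h+n+1)=r-1+2^n$. The slope of $D$ to the right of $h$ is at least $2^{n-1}$, so $D(h+n-1)<r$. Hence $|K(r)-h-n|\leq1$, which gives $F(r)\asymp\Delta(r)F(r/2)$.

Finally, $F(r-i)\leq2^{-i/\Delta(r)}F(r)$ for $i\geq0$, and $F(r-i)\geq2^{-i/\Delta(r/2)}F(r)$ for $0\leq i\leq r/2$. These inequalities imply the remaining assertions.
\end{proof}

Among any $2^k$ consecutive vertices, the number of those $\eta$ for which $\rho_k(\eta)\leq t$ is
\begin{equation}\label{eq_N}
N_k(t):=2^k\mu\{\rho_k\leq t\}\leq\min\{2^k,\gamma(t)\}.
\end{equation}
Indeed, for $k\geq1$ the number $a_k^\eta$ takes each value in $[-2^{k-1},2^{k-1})$ once, and the case $k=0$ is clear. When $\omega$ and $r$ are given, we write
\[
t_k=r-\rho_k(\omega).
\]
For fixed $i$, the vertices $\eta>\omega$ with $\nu_k(\omega,\eta)=i$ form an interval of at most $2^k$ vertices, and the same holds for $\eta<\omega$. Thus Proposition \ref{prop_dist} gives
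\begin{equation}\label{eq_master}
|B(\omega,r)|\leq1+\sum_{k\geq0}W_k,\qquad W_k=2\sum_{i\geq0}\min\{2^k,\gamma(t_k-i)\}.
\end{equation}

\begin{lemma}\label{lemma_weights}
Suppose that $A\geq1$ and $\gamma(t)\leq AF(t)$ for all $t\leq\max_kt_k$. Put $h=K(r/2)$ and $\sigma_k=(r/2-\rho_k(\omega))/\Delta(r/2)$. Then, for any numbers $\beta_k\in[1/4,1]$,
\begin{equation}\label{eq_weights}
|B(\omega,r)|\ll1+F(r)\sum_{k\geq0}A^{\beta_k}2^{(1-\beta_k)(k-h)+\beta_k\sigma_k}.
\end{equation}
If in addition $c\geq0$ and $\rho_k(\omega)\geq D(k-c)$ for all $k$, then $|B(\omega,r)|\leq C_02^cA^{3/4}F(r)$, where $C_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Write $\Delta=\Delta(r/2)$. By \eqref{eq_tangent}, we have $K(t_k-i)\leq h+\sigma_k-i/\Delta$. The inequality $\min\{u,v\}\leq u^{1-\beta}v^\beta$ then gives
\[
\min\{2^k,\gamma(t_k-i)\}\leq2^hA^{\beta_k}2^{(1-\beta_k)(k-h)+\beta_k\sigma_k}\,2^{-i/(4\Delta)}.
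\]
The sum of the last factor over $i$ is $O(\Delta)$, and $2^h\Delta\asymp F(r)$. This proves \eqref{eq_weights}.

Under the additional assumption, $k-c\leq K(\rho_k(\omega))\leq h-\sigma_k$ by \eqref{eq_tangent}. Choose $\beta_k=1/4$ for $k\leq h$ and $\beta_k=3/4$ for $k>h$. Then the $k$-th term in \eqref{eq_weights} is at most $A^{3/4}2^{c-|k-h|/2}$.
\end{proof}

Since the exponent of $A$ is less than $1$, an induction based on this lemma does not accumulate constants.

\begin{thm}\label{thm_zero}
One has $\gamma(r)\asymp F(r)$ for all integers $r\geq0$.
\end{thm}
\begin{proof}
We have $\gamma(0)=1$, $F(0)=1/2$, $\gamma(1)=3$ and $F(1)=2$. For $r\geq2$ and $k=\lfloor K(r)\rfloor$, the ball $B(0,r)$ contains $[-2^{k-1},2^{k-1}]$. Hence $\gamma(r)>F(r)/2$.

Put $A=\max\{2,C_0^4\}$, and suppose that $\gamma(s)\leq AF(s)$ for all integers $s<r$. Then the same holds for all real $s<r$. For $\omega=0$ we have $t_k\leq r-1/2$ and $\rho_k(\omega)=D(k)$. So Lemma \ref{lemma_weights} with $c=0$ gives $\gamma(r)\leq C_0A^{3/4}F(r)\leq AF(r)$.
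\end{proof}

From now on we apply Lemma \ref{lemma_weights} with this absolute constant $A$. Note also that $S(t)\asymp H(t)$.

\section{Growth of the graphs $X_\omega$}

Given $\omega$ and $r$, put
\[
\mathcal K=\{k\geq1:t_k\geq0\},\qquad\tau_k=\min\{t_k,D_k\},\qquad R=\max_{k\geq0}2^k(t_k-D_k).
\]
By \eqref{eq_two}, if $j<k$ both belong to $\mathcal K$, then $D_j\leq2r$. Hence
\begin{equation}\label{eq_few}
|\mathcal K|\leq K(2r)+1\ll\log^2r.
\end{equation}

\begin{thm}\label{thm_order}
For all $\omega\in\{0,1\}^\infty$ and $r\geq2$,
\[
|B(\omega,r)|\asymp R+\sum_{k\in\mathcal K}H(\tau_k).
\]
Moreover, $|B(\omega,r)|\geq2R$ and $|B(\omega,r)|\gg F(r)$.
\end{thm}
\begin{proof}
Write $B=B(\omega,r)$. For each $\eta\in B\setminus\{\omega\}$ there is $k$ with $\nu_k+\rho_k(\eta)\leq t_k$, where $\nu_k=\nu_k(\omega,\eta)$. If $k=0$, then $|\eta-\omega|\leq r\leq R+1$. If $k\geq1$ and $\nu_k<t_k-D_k$, then $|\eta-\omega|\leq2^k(\nu_k+1)\leq R$. In the remaining case $s=t_k-\nu_k$ lies in $[0,\tau_k]$, and by \eqref{eq_N} there are at most $2\gamma(s)$ such vertices for given $k$ and $s$. Thus $|B|\leq2R+3+2\sum_{k\in\mathcal K}S(\tau_k)$, which proves the upper bound.

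Conversely, if $0<|\eta-\omega|\leq2^k(t_k-D_k)$, then $\nu_k\leq t_k-D_k$ by \eqref{eq_nu}. Since $\rho_k(\eta)\leq D_k$, we get $\eta\in B$. Hence $|B|\geq2R$. For $k\in\mathcal K$, consider the set
\[
A_k=\{\omega-a_k^\omega+2^kq+z:\ q,z\in\Z,\ 0\leq q\leq\tau_k,\ 0\leq z<F(\tau_k-q)/4\}.
\]
Here $z<F(D_k)/4=2^{k-2}$, so the listed points are distinct and $|A_k|\geq H(\tau_k)/4$. If $s\geq1$ is an integer and $0\leq z<F(s)/4$, then $z<2^{j-1}$ for $j=\lfloor K(s)\rfloor$, and so $\ell(z)\leq D_j\leq s$. The last inequality also holds for $s=0$, when $z=0$. By \eqref{eq_translate}, it follows that $A_k\subset B$. In particular, $|B|\gg H(\tau_k)$ for every $k\in\mathcal K$.

Let $\tau=\max_{k\in\mathcal K}\tau_k$. The sets $A_k$ with $k>K(\tau)$ are pairwise disjoint: in all of them $0\leq z<F(\tau)/4$, while points of different sets $L_k$ with $k>K(\tau)$ differ by more than $F(\tau)/2$. So these indices contribute at most $4|B|$ to the sum. The others contribute at most
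\[
\sum_{1\leq k\leq K(\tau)}H(D_k)\ll\Delta(\tau)\sum_{1\leq k\leq K(\tau)}2^k\ll H(\tau)\ll|B|.
\]

Finally, for $k=\lfloor K(r/2)\rfloor$ we have $\tau_k=D_k\geq r/4$, since $D_{k+1}\leq2D_k$. Therefore $|B|\gg H(D_k)\asymp\Delta(r)F(r/2)\asymp F(r)$.
\end{proof}

We now pass to an asymptotic formula. The integral in it is a finite sum, since only the indices in $\mathcal K\cup\{0\}$ can give the maximum.

\begin{thm}\label{thm_asympt}
As $r\to\infty$, uniformly in $\omega\in\{0,1\}^\infty$,
\[
|B(\omega,r)|=\left(2+O\bigl(r^{-1/2}\log^{3/2}r\bigr)\right)\int_{\Z_2}\max_{k\geq0}2^k\bigl(r-\rho_k(\omega)-\rho_k(\eta)\bigr)\,d\mu(\eta).
\]
\end{thm}
\begin{proof}
Write $B=B(\omega,r)$. Let $V(\eta)$ be the integrand, which is positive. Let $V_J(\eta)$ be the same maximum taken over $k\leq J$; it depends only on $\eta\bmod2^J$. Fix an integer $p\geq2$ and put $\varepsilon=2^{1-p}$. For each $J\geq0$, divide $[2^{J+p},2^{J+p+1})$ into intervals $I=[z_0,z_0+2^J)$.

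Let $z\in I$ be an integer and $\eta=\omega+z$. Proposition \ref{prop_dist} and \eqref{eq_nu} give two implications. If $V_J(\eta)\geq z_0+2^{J+1}$, then $\eta\in B$. If $\eta\in B$, then either $V_J(\eta)\geq z_0-2^J$, or $\rho_k(\eta)\leq t_k$ for some $k>J$. For real $u\in I$ we have $z_0+2^{J+1}\leq(1+\varepsilon)u$ and $z_0-2^J\geq(1-\varepsilon)u$. Since $\omega+z$ runs once through the residues modulo $2^J$, the number $n_I$ of integers $z\in I$ with $\omega+z\in B$ satisfies
\begin{align*}
n_I&\geq\int_I\mu\{V\geq(1+\varepsilon)u\}\,du-|I|\sum_{k>J}\mu\{\rho_k\leq t_k\},\\
n_I&\leq\int_I\mu\{V\geq(1-\varepsilon)u\}\,du+\sum_{k>J}\bigl|\{z\in I\cap\Z:\rho_k(\omega+z)\leq t_k\}\bigr|.
\end{align*}
The intervals with $J<k$ fill $[2^p,2^{k+p})$. So, after summation over $I$, the error terms with index $k$ add up to at most $2^pN_k(t_k)$. The omitted range $[0,2^p)$ contributes at most $2^p=2^pN_0(t_0)$. Treating the vertices $\omega-z$ in the same way, we obtain
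\begin{equation}\label{eq_sandwich}
\frac2{1+\varepsilon}\int V\,d\mu-2^{p+1}\Sigma\leq|B|\leq\frac2{1-\varepsilon}\int V\,d\mu+2^{p+1}\Sigma,\qquad\Sigma=\sum_{k\geq0}N_k(t_k).
\end{equation}

For $k\in\mathcal K$, we have $N_k(t_k)\ll F(\tau_k)$ by \eqref{eq_N} and Theorem \ref{thm_zero}. If $\tau_k\geq r/2$, then $F(\tau_k)\ll H(\tau_k)/\Delta(r)$. Otherwise $F(\tau_k)\leq F(r/2)\ll F(r)/\Delta(r)$. In both cases $F(\tau_k)\ll|B|/\Delta(r)$ by Theorem \ref{thm_order}. Thus \eqref{eq_few} gives $\Sigma\ll|B|\,r^{-1}\log^3r$, and it remains to choose $2^p\asymp(r/\log^3r)^{1/2}$ in \eqref{eq_sandwich}.
\end{proof}

\begin{thm}\label{thm_extremes}
As $r\to\infty$,
\[
\min_\omega|B(\omega,r)|=(1+o(1))\gamma(r)\asymp F(r),\qquad\max_\omega|B(\omega,r)|=(2+o(1))S(r)\asymp\frac r{\log r}F(r).
\]
Moreover, $\limsup_r|B(\omega,r)|/S(r)=2$ for all $\omega$ in a residual subset of $\{0,1\}^\infty$.
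\end{thm}
\begin{proof}
Since $\rho_k(\omega)\leq\rho_k(0)$, the integral in Theorem \ref{thm_asympt} is smallest for $\omega=0$. This proves the first formula.

In \eqref{eq_master}, we have $W_0\leq2r$, and for $k\in\mathcal K$ both $W_k\leq2S(r)$ and $W_k\ll rF(\tau_k)$. The other terms vanish. At most one $k\in\mathcal K$ has $\tau_k>2r/3$. Indeed, two such indices $j<k$ would satisfy $\rho_j(\omega)+\rho_k(\omega)<2r/3<D_j$, contrary to \eqref{eq_two}. By \eqref{eq_few} and Lemma \ref{lemma_F},
\[
|B(\omega,r)|\leq2S(r)+O\bigl(rF(2r/3)\log^2r\bigr)=(2+o(1))S(r).
\]

Now let $k$ be so large that $B(0,r)\subset(-2^{k-1},2^{k-1})$, and let $\omega\in L_k$. The sets $\omega+2^kq+B(0,r-|q|)$, for $|q|\leq r$, are disjoint, and they lie in $B(\omega,r)$ by \eqref{eq_translate}. Hence $|B(\omega,r)|\geq2S(r)-\gamma(r)$. As $\gamma(r)=o(S(r))$, the second formula follows.

For $z\in\Z$ and $\omega\in z+L_k$, the same bound holds for $|B(\omega,r+|z|)|$, and $S(r+|z|)/S(r)\to1$ for fixed $z$. So, for every $n$, the set of $\omega$ such that $|B(\omega,r)|>(2-1/n)S(r)$ for some $r\geq n$ contains the open set $z+L_k$ for each $z\in\Z$ and all large $k$. Its interior is therefore dense, and the last assertion follows by intersecting over $n$.
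\end{proof}

\begin{cor}\label{cor_type}
Every graph $X_\omega$ has the growth of $g(r)=r^{\frac12\log r-\log\log r}$. This growth is strictly smaller than that of $r^{\frac12\log r}$.
\end{cor}
\begin{proof}
Theorem \ref{thm_extremes} and Lemma \ref{lemma_F} give $|B(\omega,r)|=g(r)r^{O(1)}$. Both statements follow, because $g(2^cr)=g(r)r^{c+o(1)}$ for each fixed real $c$.
\end{proof}

\section{Runs of letters and the growth of a random graph $X_\omega$}

In this section we study how the ratio
\[
Q(\omega,r)=|B(\omega,r)|/F(r)
\]
depends on $\omega=x_1x_2\ldots$. A \emph{run} in $\omega$ is a maximal block of equal letters. We have $m_k(\omega)=\sum_{i<k}x_i2^{i-1}$ if $x_k=1$, and $m_k(\omega)=1+\sum_{i<k}(1-x_i)2^{i-1}$ if $x_k=0$. Hence, if $i$ is the largest index less than $k$ with $x_i=x_k$, then
\begin{equation}\label{eq_run}
2^{i-1}\leq m_k(\omega)\leq2^i.
\end{equation}
If there is no such index, then $m_k(\omega)\leq1$.

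\begin{lemma}\label{lemma_short}
Let $M\geq1$ be an integer, and suppose that $m_k(\omega)\geq2^{k-1-M}$ for $M<k\leq k_0$. Then $\rho_k(\omega)\geq D(k-2M)$ for $0\leq k\leq k_0$.
\end{lemma}
\begin{proof}
For $k\leq M$ we have $D(k-2M)\leq0$, and for $M<k\leq2M$ we have $\rho_k(\omega)\geq1>D(0)$. For $k>2M$ we use induction. By \eqref{eq_rec} and the convexity of $D$, there is $j<k$ such that
\[
\rho_k(\omega)\geq D(j-2M)+D(j)+2^{k-1-M-j}-1\geq2D(j-M)+2^{(k-2M)-1-(j-M)}-1.
\]
The right-hand side is at least $D(k-2M)$ by \eqref{eq_FS}.
\end{proof}

\begin{lemma}\label{lemma_long}
Let $n,h,w$ be positive integers with $T_n\leq h-w$ and $h+w\leq T_{n+1}$. If $x_{h-w},\ldots,x_{h+w-1}$ belong to one finite run of $\omega$, then $Q(\omega,2D_h)\gg2^w$.
\end{lemma}
\begin{proof}
Let $k\geq h+w$ be the first position after this run. By \eqref{eq_run}, we have $m_k(\omega)\leq2^{h-w-1}$, and so $\rho_k(\omega)\leq D_{h-w}$. Put $r=2D_h$. Since $D$ is affine on $[T_n,T_{n+1}]$, we have $r=D_{h-w}+D_{h+w}$, and hence $\tau_k\geq D_{h+w}$. Theorem \ref{thm_order} gives $|B(\omega,r)|\gg H(D_{h+w})\gg\Delta(D_h)2^{h+w}\asymp2^wF(r)$.
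\end{proof}

\begin{thm}\label{thm_runs}
The ratio $Q(\omega,r)$ is bounded in $r$ if and only if the finite runs of $\omega$ have bounded length.
\end{thm}
\begin{proof}
Suppose that all finite runs are shorter than $M$. For $k>M$, one of the $M$ letters preceding $x_k$ equals $x_k$, so $m_k(\omega)\geq2^{k-1-M}$. Lemmas \ref{lemma_short} and \ref{lemma_weights} give $Q(\omega,r)\ll4^M$. If there are arbitrarily long finite runs, then Lemma \ref{lemma_long} applies with arbitrarily large $w$, because $T_{n+1}-T_n\to\infty$.
\end{proof}

\begin{prop}\label{prop_tail}
For all $r\geq2$ and $\lambda>0$, one has $\mu\{\omega:Q(\omega,r)>\lambda\}\ll\lambda^{-2}$.
\end{prop}
\begin{proof}
We use the notation of Lemma \ref{lemma_weights}. By \eqref{eq_N}, Theorem \ref{thm_zero} and \eqref{eq_tangent}, for every real $s$,
\[
\mu\{\sigma_k>s\}\leq2^{-k}\gamma\bigl(r/2-s\Delta(r/2)\bigr)\ll2^{h-k-s}.
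\]
Fix $v\geq0$ and write $u_k=k-h-v$. Put $s_k=v-u_k/2$ and $\beta_k=1$ if $u_k\geq0$. Put $s_k=v-2u_k$ and $\beta_k=1/4$ if $u_k<0$. Then $\mu\{\sigma_k>s_k\}\ll4^{-v}2^{-|u_k|/2}$. So, outside a set of measure $O(4^{-v})$, we have $\sigma_k\leq s_k$ for all $k$. In this case the exponent of $2$ in the $k$-th term of \eqref{eq_weights} is at most $v-|u_k|/4$, and hence $Q(\omega,r)\ll2^v$.
\end{proof}

The divergent case of the next theorem uses the classical argument for long runs in coin tossing (compare \cite{ER}).

\begin{thm}\label{thm_test}
Let $\psi\geq1$ be a nondecreasing function. For $\mu$-almost every $\omega$,
\[
\limsup_{r\to\infty}\frac{|B(\omega,r)|}{\psi(r)F(r)}=
\begin{cases}0&\mbox{if }\ \sum_r\frac{\log r}{r\psi(r)^2}<\infty,\\[2pt]
\infty&\mbox{otherwise.}\end{cases}
\]
In particular, $\limsup_r\log Q(\omega,r)/\log\log r=1$ almost everywhere.
\end{thm}
\begin{proof}
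Put $r_h=2D_h$. By Lemma \ref{lemma_F}, we have $r_{h+1}-r_h\asymp r_h/\log r_h$ and $F(r_{h+1})\asymp F(r_h)$. Since $\psi$ is monotone, the series in the statement converges or diverges together with $\sum_h\psi(r_h)^{-2}$ and with $\sum_nn\psi(r_{T_{n+1}})^{-2}$.

Suppose that it converges. By Proposition \ref{prop_tail} and the Borel--Cantelli lemma, $Q(\omega,r_{h+1})=o(\psi(r_h))$ almost everywhere. It remains to note that $Q(\omega,r)\ll Q(\omega,r_{h+1})$ for $r_h\leq r\leq r_{h+1}$.

Suppose that it diverges. Fix $C\geq2$ and put $w_n=\lceil\log(C\psi(r_{T_{n+1}}))\rceil$. Then $\sum_nn4^{-w_n}=\infty$, and this remains true if we keep only those $n$ with $w_n\leq n/4$. For such $n$, let $\xi_n$ be the number of occurrences of the word $0^{2w_n}1$ in $x_{T_n}\ldots x_{T_{n+1}-1}$. Its mean $e_n$ is at least $n4^{-w_n}/4$. Two occurrences cannot overlap, so the second moment of $\xi_n$ is at most $e_n+e_n^2$. Therefore $\mu\{\xi_n>0\}\geq e_n/(1+e_n)$. The events $\{\xi_n>0\}$ are independent and the sum of their measures diverges, so almost surely infinitely many of them occur. By Lemma \ref{lemma_long}, each of them gives $h\in[T_n,T_{n+1}]$ with $Q(\omega,r_h)\gg C\psi(r_h)$. Now let $C\to\infty$ through the integers.

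The last assertion follows by taking $\psi(r)=(\log r)^\alpha$, for which the series converges exactly when $\alpha>1$.
\end{proof}

\section{Oscillations of the growth function of $X_{0^\infty}$}

We conclude by evaluating the limiting behaviour of the integral in Theorem \ref{thm_asympt} for $\omega=0^\infty$. Let $\theta(r)=K(r)-T$, where $T$ is a triangular number nearest to $K(r)$.

\begin{thm}\label{thm_profile}
There is a nonconstant continuous function $\Phi\asymp1$ on $\mathbb R$ such that
\[
\gamma(r)=\left(\Phi(\theta(r))+O\bigl((\log r)^{-3}\bigr)\right)F(r).
\]
In particular, $\gamma(r)/F(r)$ has no limit. Moreover, there is a continuous function $P$ of period $1$ such that $\Phi(\theta)=P(\theta)+O(\theta^{-2})$ as $|\theta|\to\infty$.
\end{thm}

For real $r\geq2$, put
\[
Y(r,\eta)=\frac2{F(r)}\max_{k\geq0}2^k\bigl(r-D_k-\rho_k(\eta)\bigr),\qquad\Phi_n(\theta)=\int Y\bigl(D(T_{n+1}+\theta),\eta\bigr)\,d\mu(\eta).
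\]
The inequality $|B|\geq2R$ of Theorem \ref{thm_order}, applied at the vertex $\eta$, gives $Y(r,\eta)\ll Q(\eta,\lceil r\rceil)$. By Proposition \ref{prop_tail}, it follows that
\begin{equation}\label{eq_UI}
\mu\{\eta:Y(r,\eta)>\lambda\}\ll\lambda^{-2}.
\end{equation}

\begin{lemma}\label{lemma_couple}
Let $n$ be large and $|\theta|\leq2n/3$. Suppose that $e=0$, or that $e=1$ and $|\theta|\geq n/3$. Then $|\Phi_{n+1}(\theta+e)-\Phi_n(\theta)|\ll n^{-4}$.
\end{lemma}
\begin{proof}
Put $M=\lceil10\log n\rceil$ and $n_0=n-\lfloor\sqrt n\rfloor$. Call $\eta$ \emph{regular} if $m_k(\eta)\geq2^{k-1-M}$ for $M<k\leq n^2$. Each of these conditions fails on a set of measure at most $2^{-M}$, so the irregular points have measure at most $n^{-8}$. For regular $\eta$ and $k\leq n^2$, Lemma \ref{lemma_short} and convexity give
\begin{equation}\label{eq_regular}
\rho_k(\eta)\geq D(k-2M),\qquad\rho_k(\eta)+D_k\geq2D(k-M).
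\end{equation}
For $n_0\leq s\leq n+1$, $|j|\leq0.9n$ and $k=T_s+j$, define
\[
Z_j^s(\eta)=2^{1-s}(D_k-\rho_k(\eta)),\qquad U_j^s(\eta)=2^{1-k}m_k(\eta).
\]
Always $Z_j^s\geq0$. For regular $\eta$ also $Z_j^s\leq2M$, because the slope of $D$ to the left of $k$ is at most $2^{s-1}$.

\emph{Step 1.} We claim that, for regular $\eta$, $n_0<s\leq n+1$ and $|j|\leq0.8n$,
\begin{equation}\label{eq_Z}
Z_j^s=\max_{|i-j|\leq2M}\left\{\tfrac12Z_i^{s-1}+1+\phi(j)-\phi(i)-2^{j-i}U_j^s\right\}+O(2^{-s}).
\end{equation}
Let $k=T_s+j$, and suppose that the minimum in \eqref{eq_rec} is attained at the index $k'=T_{s-1}+i$. By \eqref{eq_regular} and \eqref{eq_D},
\[
2D(k'-M)-1\leq D_k=2D(T_{s-1}+j)-1+2^{s-1}\leq2D(T_{s-1}+j+2)-1,
\]
and so $i\leq j+M+2$. On the other hand,
\[
2^{s+j-i-1-M}\leq2^{-k'}m_k(\eta)\leq D_k+1\leq s2^{s+1},
\]
and so $j-i\leq M+2+\log s$. Thus \eqref{eq_rec} may be restricted to $|i-j|\leq2M$. In this range, \eqref{eq_D} gives $D_k-2D_{k'}=2^{s-1}(1+\phi(j)-\phi(i))-1$, and \eqref{eq_Z} follows.

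\emph{Step 2.} We claim that, for regular $\eta$, $s\in\{n,n+1\}$, $|\vartheta|\leq0.7n$ and $r=D(T_{s+1}+\vartheta)$,
\begin{equation}\label{eq_Y}
Y(r,\eta)=\max_{|j-\vartheta|\leq2M}2^{j-\vartheta}\left(1+\phi(\vartheta)-\phi(j)+\tfrac12Z_j^s-2^{-s}\right).
\end{equation}
By \eqref{eq_D}, the expression under the maximum is the term of $Y$ with index $k=T_s+j$. For $j=\lfloor\vartheta\rfloor$ it is at least $1/4$, whether or not $\eta$ is regular. For any $j$, the term with index $T_s+j$ is at most $2^{j-\vartheta-s}r\leq2^{j-\vartheta}(2s+2)$. So a maximal term has $j\geq\vartheta-2M$. A maximal term is positive, so $D_k<r$ and $k\leq n^2$. Then \eqref{eq_regular} and \eqref{eq_D} give $2D(k-M)<r\leq2D(T_s+\vartheta+2)$. Hence $j\leq\vartheta+M+2$, which proves \eqref{eq_Y}.

\emph{Step 3.} The blocks of positions $\{T_s+j:|j-\theta|\leq n/10\}$, for $n_0<s\leq n$, are disjoint, and so are the blocks $\{T_{s+1}+j+e:|j-\theta|\leq n/10\}$. We can therefore choose random points $\eta,\eta'$, each with distribution $\mu$, such that the letter of $\eta$ at $T_s+j$ equals the letter of $\eta'$ at $T_{s+1}+j+e$ for all these $s$ and $j$. Since $2^{1-k}m_k(x_1x_2\ldots)=|\sum_{i\leq k}x_i2^{i-k}-1|$, we have
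\[
|U_j^s(\eta)-U_{j+e}^{s+1}(\eta')|\leq2^{1-n/20}\qquad\mbox{for }|j-\theta|\leq n/20.
\]
If $e=1$, then $\phi$ is affine on $[\theta-n/10,\theta+n/10+1]$. So in both cases the shift by $e$ does not change the differences of values of $\phi$ that occur below.

Suppose that $\eta$ and $\eta'$ are regular, and for $n_0\leq s\leq n$ put
\[
\delta_s=\max\left\{|Z_j^s(\eta)-Z_{j+e}^{s+1}(\eta')|:|j-\theta|\leq2M(n+1-s)\right\}.
\]
All these $j$ satisfy $|j-\theta|\leq n/20$. We have $\delta_{n_0}\leq2M$, and \eqref{eq_Z} gives $\delta_s\leq\delta_{s-1}/2+O(2^{2M-n/20})$. Hence $\delta_n\ll M2^{-\sqrt n}$. By \eqref{eq_Y},
\[
\left|Y\bigl(D(T_{n+1}+\theta),\eta\bigr)-Y\bigl(D(T_{n+2}+\theta+e),\eta'\bigr)\right|\leq2^{2M}(\delta_n+2^{-n})\ll n^{-4}.
\]
The event that $\eta$ or $\eta'$ is irregular has probability at most $2n^{-8}$. By \eqref{eq_UI}, it contributes $O(n^{-4})$ to the mean of each of the two variables.
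\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_profile}]
By Lemma \ref{lemma_couple} with $e=0$, the continuous functions $\Phi_n$ converge locally uniformly to a function $\Phi$, and
\begin{equation}\label{eq_rate}
|\Phi(\theta)-\Phi_n(\theta)|\ll n^{-3}\qquad\mbox{for }|\theta|\leq2n/3.
\end{equation}
We have $\Phi\geq1/4$ by Step 2, and $\Phi\ll1$ by \eqref{eq_UI}. If $T_{n+1}$ is a triangular number nearest to $K(r)$, then $n\asymp\log r$ and $|\theta(r)|\leq n/2+1$. The formula for $\gamma(r)$ now follows from Theorem \ref{thm_asympt} and \eqref{eq_rate}.

The function $F(r)Y(r,\eta)$ is convex in $r$, being a maximum of affine functions. By \eqref{eq_D}, the radius $r=D(T_{n+1}+\theta)$ is an affine function of $t=\phi(\theta)$. Passing to the limit, we see that $2^\theta\Phi(\theta)$ is a convex function of $t$. But $2^\theta=2^{\min\{t,2t\}}$ is not convex at $t=0$, so $\Phi$ is not constant. The increments $K(r+1)-K(r)$ tend to zero, so every real number is a limit point of the sequence $\theta(r)$. Hence $\gamma(r)/F(r)$ has no limit.

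Finally, Lemma \ref{lemma_couple} with $e=1$ and $n=\lceil2|\theta|\rceil$, together with \eqref{eq_rate}, gives $|\Phi(\theta+1)-\Phi(\theta)|\ll|\theta|^{-3}$ for large $|\theta|$. Thus there are continuous functions $P_+$ and $P_-$ of period $1$ such that $\Phi(\theta)=P_\pm(\theta)+O(\theta^{-2})$ as $\theta\to\pm\infty$. By definition, $\Phi_n(\theta)=\Phi_{n+1}(\theta-n-2)$. Taking $\theta=\theta_0+\lfloor n/2\rfloor$ and letting $n\to\infty$, we get $P_+(\theta_0)=P_-(\theta_0)$ for every $\theta_0$.
\end{proof}

Since $|\theta(r)|\to\infty$ along a set of integers of density one, on such a set we have
\[
|B(0^\infty,r)|=\bigl(P(K(r))+o(1)\bigr)\,2^{K(r)}.
\]
The functions $\Phi$ and $P$ are obtained as limits. We have no closed formula for them, and we do not know whether $P$ is constant.

\begin{thebibliography}{BCDN12}

\bibitem[BH05]{BH}
I.~Benjamini and C.~Hoffman, $\omega$-periodic graphs, \emph{Electron. J. Combin.} 12 (2005), Research Paper 46.

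\bibitem[BGG08]{BGG}
S.~Boettcher, B.~Gon\c{c}alves and H.~Guclu, Hierarchical regular small-world networks, \emph{J. Phys. A} 41 (2008), 252001.

\bibitem[Bon12]{Bon}
I.~Bondarenko, Growth of Schreier graphs of automaton groups, \emph{Math. Ann.} 354 (2012), 765--785.

\bibitem[BCDN12]{BCDN}
I.~Bondarenko, T.~Ceccherini-Silberstein, A.~Donno and V.~Nekrashevych, On a family of Schreier graphs of intermediate growth associated with a self-similar group, \emph{European J. Combin.} 33 (2012), 1408--1421.

\bibitem[ER77]{ER}
P.~Erd\H{o}s and P.~R\'ev\'esz, On the length of the longest head-run, in \emph{Topics in Information Theory}, Colloq. Math. Soc. J\'anos Bolyai 16, North-Holland, 1977, 219--228.

\bibitem[MS15]{MS}
A.~Miasnikov and D.~Savchuk, An example of an automatic graph of intermediate growth, \emph{Ann. Pure Appl. Logic} 166 (2015), 1037--1048.

\end{thebibliography}

\end{document}
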